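\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}

\begin{document}

\title{The Exact Complexity of Reducing Clocks in Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a timed automaton $A$, we seek a timed bisimilar automaton with as few clocks as possible. The best bound stated so far for this task is doubly exponential. We show that the minimum is the largest number of fractional parts of clock values on which the behaviour of a reachable state depends. We construct an automaton attaining it in time $|A|^{O(1)}(2nM)^{O(n)}$, where $A$ has $n$ clocks and largest constant $M$. The same automaton minimizes the largest constant. The running time is optimal up to the constant in the exponent, and deciding whether $k$ clocks suffice is EXPTIME-complete for every fixed $k\ge1$, even for inputs with $k+1$ clocks. The time bound for minimizing clocks and the EXPTIME-completeness also hold for simulation equivalence and for weak timed bisimilarity.
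\end{abstract}

\section{Introduction}

The cost of analysing a timed automaton (TA) \cite{AD} grows exponentially with its number of clocks. One would therefore like to replace a given TA $A$ by a timed bisimilar one with as few clocks as possible. Guha, Narayan and Arun-Kumar \cite{GNA} gave a 2-EXPTIME procedure for this task, and we know of no better bound. Here we determine its complexity.

We characterize the least number of clocks semantically and construct an automaton attaining it in singly exponential time (Theorem~\ref{thm-main}). This automaton also has the least possible largest constant, so there is no trade-off between the two resources. No construction is substantially faster, since the output may need $(nM/6)^{n/3}$ locations (Theorem~\ref{thm-size}). We also classify the question whether a TA with $n$ clocks is bisimilar to one with $k$ clocks, for all fixed $n>k$ (Theorem~\ref{thm-hard}):
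\begin{center}
\begin{tabular}{c|c|c}
\ $k=0$, $n=1$\ \ &\ $k=0$, $n\ge2$\ \ &\ $k\ge1$\ \\ \hline
\ P-complete\ \ &\ PSPACE-complete\ \ &\ EXPTIME-complete\
\end{tabular}
\end{center}
Finally, clocks can be minimized within the same time bound up to simulation equivalence, and up to weak timed bisimilarity when there are silent actions (Theorems~\ref{thm-sim} and~\ref{thm-weak}).

\textbf{Related work:}
Daws and Yovine \cite{DY} remove inactive and duplicated clocks. Saeedloei and Klu\'zniak \cite{SK} study the allocation of clocks by graph colouring. If only the timed language is to be preserved, minimizing clocks is undecidable \cite{Tri,Fin}, also with silent actions \cite{BHR}. For deterministic input and output automata the language problem is decidable, as a case of deterministic separability \cite{CLP20}.

Laroussinie, Larsen and Weise \cite{LLW} showed how to decide whether $A$ is bisimilar to a TA with given bounds on both the clocks and the constants. They left open the case where only the clocks are bounded, which is the problem addressed in \cite{GNA}. The procedure of \cite{GNA} ends with a graph colouring step that accounts for its second exponential. That step does not always give the minimum (Remark~\ref{rem-colour}), and we use no result of \cite{GNA}.

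Our essential phases are a timed analogue of the memorable values of register automata \cite{BLP} and of least supports in nominal sets \cite{BKL}. Such ideas have been applied to timed languages by Boja\'nczyk and Lasota \cite{BL} and by Clemente, Lasota and Pi\'orkowski \cite{CLP22}. We apply them to bisimilarity classes of nondeterministic automata. The main work is to attain the resulting lower bound with an ordinary TA, without a spare clock.

Section~\ref{sec-ta} fixes notation and Section~\ref{sec-phases} introduces essential phases. Section~\ref{sec-red} gives the construction, and Section~\ref{sec-lower} the lower bounds. Section~\ref{sec-other} treats the two coarser equivalences, and Section~\ref{sec-conc} concludes.

\section{Timed Automata}\label{sec-ta}

A TA $A=(L,Act,l_0,C,E,I)$ has finite sets of locations, actions, clocks and edges, and an initial location $l_0$. An edge $(l,g,a,R,l')$ carries a guard $g$, an action $a$ and a set $R\subseteq C$ of clocks to reset. A \emph{guard} is a possibly empty conjunction of constraints $x\bowtie c$, with $c\in\mathbb N$ written in binary and ${\bowtie}\in\{<,\le,=,\ge,>\}$. The \emph{invariant} $I(l)$ is a guard that uses only $<$ and $\le$. A \emph{$(k,m)$-automaton} has at most $k$ clocks and constants at most $m$. The input $A$ has $n\ge1$ clocks and constants at most $M\ge1$. We write $\mathsf t(A)$ for a bound of the form $|A|^{O(1)}(2nM)^{O(n)}$.

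A \emph{configuration} is a pair $s=(l,v)$ with $v\colon C\to\mathbb R_{\ge0}$. It is a \emph{state} if $v\models I(l)$. We assume that $s_0=(l_0,\mathbf 0)$ is a state. Transitions exist only between states. They are the delays $s\step{d}s+d$, which add $d\ge0$ to all clocks, and the steps $(l,v)\step{a}(l',v[R:=0])$ for edges $(l,g,a,R,l')$ with $v\models g$. A TA is \emph{deterministic} if each state has at most one $a$-successor for each $a$.

A \emph{timed simulation} is a relation in which, whenever $s$ is related to $r$, every action or delay $s\step{\alpha}s'$ is matched by some $r\step{\alpha}r'$ with $s'$ related to $r'$. A \emph{timed bisimulation} is a symmetric timed simulation. We write $\preceq$ and $\sim$ for the largest such relations, and compare automata by their initial states. Configurations that are not states have no transitions, not even the delay $0$. Thus $s\sim r$ implies $s+d\sim r+d$ for all $d$.

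Each clock has a \emph{bound}: $M$ for the clocks of $A$, and $m$ for those of a $(k,m)$-automaton. A clock is \emph{bounded} in $v$ if its value is at most its bound. Its \emph{phase} is the fractional part of its value. We write $\Phi(v)$, or $\Phi(s)$, for the set of phases of bounded clocks.

Valuations are \emph{region equivalent}, $v\cong v'$, if they have the same bounded clocks, and these have the same integer parts, the same zero phases and the same order of phases. A tuple of configurations and valuations is treated as one valuation on the disjoint union of their clocks, and $\cong$ then also requires equal locations. The \emph{box} of $v$ is the guard consisting of the tightest lower and upper bounds that $v$ satisfies, with constants up to the bounds of the clocks. We use the following standard facts \cite{AD}.

\begin{description}
\item[(R1)] Equivalent valuations satisfy the same guards and stay equivalent under the same resets. As $d$ grows, $v+d$ passes through a finite sequence of regions that depends only on the region of $v$.
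\item[(R2)] The regions in this sequence have distinct boxes. If $\beta$ is one of these boxes, $v+d$ satisfies the upper bounds in $\beta$ exactly when its box is $\beta$ or an earlier one.
\item[(R3)] If $v\cong v'$ and $u$ is a valuation of further clocks, then $(v,u)\cong(v',u')$ for some $u'$.
\end{description}
There are $(2nM)^{O(n)}$ regions on $O(n)$ clocks with bounds at most $M$. By (R1), the closure of a simulation under region equivalence of pairs is again a simulation. This gives the following fact, due for bisimilarity to \v{C}er\=ans \cite{Cer}.
\begin{description}
\item[(R4)] Whether $s\sim r$, or $s\preceq r$, depends only on the region of $(s,r)$. Both relations are computable, as greatest fixed points, in time polynomial in the size of the automata and the number of such regions.
\end{description}

\section{Essential Phases}\label{sec-phases}

\begin{definition}
Let $s$ be a state and $\varphi\in[0,1)$. The \emph{shift} $s[\varphi,\varepsilon]$ is obtained by adding $\varepsilon>0$ to every clock of phase $\varphi$. We call $\varepsilon$ \emph{small} if $\varphi+\varepsilon<1$ and $\Phi(s)\cap(\varphi,\varphi+\varepsilon]=\emptyset$. The phase $\varphi$ is \emph{essential} at $s$ if $s\not\sim s[\varphi,\varepsilon]$ for small $\varepsilon$. The set of essential phases is $\Ess(s)$.
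\end{definition}

For example, let the only edge lead to a second location and have the guard $x=1\wedge y\le2$. At $x=0.3$, $y=0.6$, the phase $0.3$ is essential and $0.6$ is not. If the guard is $x=0$ instead, then the phase $0$ is essential at $x=0$.

The region of $(s,s[\varphi,\varepsilon])$ is the same for all small $\varepsilon$. By (R4) the choice of $\varepsilon$ is therefore irrelevant, and the following hold.
\begin{description}
\item[(E1)] $\Ess(s)\subseteq\Phi(s)$, since $(s,s[\varphi,\varepsilon])\cong(s,s)$ for $\varphi\notin\Phi(s)$.
\item[(E2)] If $s\cong s'$, a bounded clock has an essential phase at $s$ if and only if it has one at $s'$, since the corresponding pairs are region equivalent.
\end{description}

\begin{lemma}\label{lem-inv}
Bisimilar states $s,r$, possibly of different automata, have the same essential phases.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be sufficiently small. If $\varphi\ne0$, then $(s[\varphi,\varepsilon],r[\varphi,\varepsilon])\cong(s,r)$. If $\varphi=0$, this pair is region equivalent to $(s+\varepsilon,r+\varepsilon)$. In both cases (R4) gives $s[\varphi,\varepsilon]\sim r[\varphi,\varepsilon]$. Hence $s\sim s[\varphi,\varepsilon]$ if and only if $r\sim r[\varphi,\varepsilon]$. \qed
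\end{proof}

\begin{lemma}\label{lem-move}
Let $s\cong s'$ be states. If every bounded clock whose phase is essential at $s$ has the same value in $s$ and $s'$, then $s\sim s'$.
\end{lemma}
\begin{proof}
By (R4) the values of unbounded clocks do not matter. Within the common region, the bounded clocks are described by the list $0<\varphi_1<\dots<\varphi_p<1$ of their nonzero phases. By (E2), the positions of the essential entries are the same throughout the region. Raising one inessential entry, without reaching the next entry or $1$, is a small shift and preserves bisimilarity.

Let $(\varphi_i)$ and $(\varphi_i')$ be the lists of $s$ and $s'$. Raise $\varphi_i$ to $\max(\varphi_i,\varphi'_i)$ for $i=p,\dots,1$. The list stays increasing and only inessential entries move. The same procedure started from $s'$ ends in the same list. \qed
\end{proof}

A new essential phase can only appear at an action, and then it is $0$.

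\begin{lemma}\label{lem-succ}
(a) If $s\step{a}s'$, then $\Ess(s')\subseteq\Ess(s)\cup\{0\}$.

(b) If $s\step{d}s+d$, then $\Ess(s+d)\subseteq\{(\varphi+d)\bmod1:\varphi\in\Ess(s)\}$.
\end{lemma}
\begin{proof}
(a) Let $\varphi\in\Phi(s')$ be nonzero and inessential at $s$, and let $\varepsilon$ be small for $s$. Since $s[\varphi,\varepsilon]\cong s$, the same edge gives $s[\varphi,\varepsilon]\step{a}s'[\varphi,\varepsilon]$. Since $s\sim s[\varphi,\varepsilon]$, there is a step $s\step{a}t$ with $t\sim s'[\varphi,\varepsilon]$. Now $\Phi(t)\subseteq\Phi(s)\cup\{0\}$, so $\varphi+\varepsilon\notin\Phi(t)$. By (E1) and Lemma~\ref{lem-inv}, $\varphi+\varepsilon$ is inessential at $s'[\varphi,\varepsilon]$. By (E2), $\varphi$ is inessential at $s'$.

(b) Let $\varphi\notin\Ess(s)$ and $\psi=(\varphi+d)\bmod1$. For sufficiently small $\varepsilon$ we have $s+d\sim s[\varphi,\varepsilon]+d=(s+d)[\psi,\varepsilon]$. \qed
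\end{proof}

We shall track essential phases with a set $Y$ of new clocks.

\begin{definition}
A valuation $w$ of $Y$ \emph{covers} a state $s$ if $\Ess(s)\subseteq\Phi(w)$. We write $(s,w)\asymp(s',w')$ if some state $u\sim s$ satisfies $(u,w)\cong(s',w')$.
\end{definition}

\begin{lemma}\label{lem-type}
The relation $\asymp$ is an equivalence and preserves covering. If $w$ covers $s$ and $(s,w)\asymp(s',w)$, then $s\sim s'$.
\end{lemma}
\begin{proof}
Reflexivity is clear. Let $u\sim s$ and $(u,w)\cong(s',w')$. By (R3) choose $t$ with $(u,s,w)\cong(s',t,w')$. Then $t\sim s'$ by (R4), which proves symmetry. Suppose also that $u'\sim s'$ and $(u',w')\cong(s'',w'')$. Choose $t'$ with $(u,t',w)\cong(s',u',w')$. Then $t'\sim u\sim s$ and $(t',w)\cong(s'',w'')$, which proves transitivity.

Covering is preserved by Lemma~\ref{lem-inv} and (E2). Finally let $w'=w$ cover $s$. A bounded clock with an essential phase at $u$ shares its phase with a bounded clock of $w$, so it has the same value in $u$ and $s'$. By Lemma~\ref{lem-move}, $u\sim s'$. \qed
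\end{proof}

\section{Clock Reduction}\label{sec-red}

A \emph{run} is a finite sequence of transitions from the initial state. Its \emph{events} are its start and its actions. The \emph{age} of an event is the time from the event to the end of the run. Every clock value at the end of a run is the age of an event. If a run $\rho$ ends in $s$ and $\varphi\in\Ess(s)$, let $\age_\rho(\varphi)$ be the least age with fractional part $\varphi$. Define
\[
\kappa(A)=\max_{s\text{ reachable}}|\Ess(s)|,\qquad
\mu(A)=\max_{\rho,\varphi}\,\lceil\age_\rho(\varphi)\rceil ,
\]
where an empty maximum is $0$. By (E1), $\kappa(A)\le n$ and $\mu(A)\le M$. We build a $(\kappa(A),\mu(A))$-automaton bisimilar to $A$ in three stages, and then prove minimality.

\textbf{Stage 1: Finding the essential phases:}
Compute $\sim$ on regions of pairs of configurations of $A$. For each region of a state $s$, read off which bounded clocks have essential phases, by looking up the regions of the pairs $(s,s[\varphi,\varepsilon])$. A search of the region graph then gives $\kappa(A)$. This takes time $\mathsf t(A)$.

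\textbf{Stage 2: Allocating the new clocks:}
Let $Y$ be an ordered set of $\kappa(A)$ clocks with bound $m$, where $\mu(A)\le m\le M$. The \emph{monitor} is a transition system on pairs $(s,w)$ that starts in $(s_0,\mathbf 0)$. A delay of $s$ advances both components. A step $s\step{a}s'$ gives a step $(s,w)\step{a}(s',w')$, where $w'$ is defined by this rule:
\begin{quote}
For each nonzero $\varphi\in\Ess(s')\cap\Phi(w)$, keep the first clock of least value among those of phase $\varphi$. Reset all other clocks of $Y$.
\end{quote}
By (E2), the reset set depends only on the edge and the region of $(s,w)$. So equivalent pairs have the same action steps, with the same resets and the same target regions. Call a region \emph{reachable} if it contains a reachable pair. By (R1), transitions lead from reachable regions to reachable regions.

\begin{lemma}\label{lem-cover}
Suppose the monitor follows a run $\rho$ and ends in $(s,w)$. For each $\varphi\in\Ess(s)$, the least value of a clock of phase $\varphi$ in $w$ exists and equals $\age_\rho(\varphi)$. Consequently $w$ covers $s$ for every pair $(s,w)$ in a reachable region.
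\end{lemma}
\begin{proof}
All values in $w$ are ages of events, so it suffices to find a clock with value $\age_\rho(\varphi)$. Such a clock is bounded because $m\ge\mu(A)$. We use induction on $\rho$. Initially only $0$ can be essential, and if it is, then $Y\ne\emptyset$.

After a delay, each essential phase comes from an earlier one by Lemma~\ref{lem-succ}(b), and its age and its clock have grown equally. After an action leading to $s'$, each nonzero essential phase was essential before, by Lemma~\ref{lem-succ}(a). Its age is unchanged, and a clock with that value is kept. If $0\in\Ess(s')$, at most $\kappa(A)-1$ clocks are kept, so some clock has the required value $0$.

The last assertion follows since covering depends only on the region. \qed
\end{proof}

We first explore the region graph of the monitor with $m=M$. By Lemma~\ref{lem-cover} this reveals $\mu(A)$. From now on $m=\mu(A)$. The next lemma shows that the new clocks suffice to follow the passage of time.

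\begin{lemma}\label{lem-time}
Let $(s,w)\cong(s_1,w_1)$ lie in a reachable region, and let $w+d$ and $w_1+d_1$ have the same box. Then $s+d$ is a state if and only if $s_1+d_1$ is. In that case $(s+d,w+d)\asymp(s_1+d_1,w_1+d_1)$.
\end{lemma}
\begin{proof}
We first prove a claim: if $(s,w)$ is any pair in a reachable region and $w\cong w+e$, then $s+e$ is a state and $(s+e,w+e)\asymp(s,w)$.

By cutting the delay into pieces we may assume $0<e<1$. Put $J=\{0\}\cup[1-e,1)$. As $w\cong w+e$, the set $\Phi(w)$ avoids $J$. By Lemma~\ref{lem-cover}, so does $\Ess(s)$. Hence $s\sim s[0,\varepsilon]$ for small $\varepsilon$. This shift has no bounded clock of phase $0$, and by Lemma~\ref{lem-inv} its phases in $[1-e,1)$ are inessential. By Lemma~\ref{lem-move} we may lower them below $1-e$, keeping the order of all phases. We obtain a state $u\sim s$ with $\Phi(u)\cap J=\emptyset$. Then $(u+e,w+e)\cong(u,w)$. So $u+e$ is a state, and so is $s+e\sim u+e$. The claim follows from
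\[
(s+e,w+e)\asymp(u+e,w+e)\asymp(u,w)\asymp(s,w).
\]

Now choose $d_2$ with $(s+d_2,w+d_2)\cong(s_1+d_1,w_1+d_1)$, by (R1). By (R2), $w+d\cong w+d_2$. Let $d'=\min(d,d_2)$. If $s+d'$ is not a state, then neither $s+d$ nor $s+d_2$ is, because invariants are upper bounds. Otherwise apply the claim to $(s+d',w+d')$ with $e=|d-d_2|$. \qed
\end{proof}

\textbf{Stage 3: Removing the old clocks:}
The automaton $B$ has the clocks $Y$. Its locations are the reachable regions of the monitor, and it starts in the region of $(s_0,\mathbf 0)$.

For each location $H$ fix a pair $(s_H,w_H)\in H$. Let $\beta_0,\dots,\beta_p$ be the successive boxes of $w_H+d$, and fix delays $d_i$ such that $w_H+d_i$ has box $\beta_i$. Let $j$ be the last index for which $s_H+d_j$ is a state.
\begin{itemize}
\item The invariant of $H$ consists of the upper bounds in $\beta_j$.
\item Let $i\le j$. For each $a$-step of the monitor from $(s_H+d_i,w_H+d_i)$, with reset set $X\subseteq Y$ and target region $H'$, add the edge $(H,\beta_i,a,X,H')$.
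\end{itemize}
Stages 2 and 3 take time $\mathsf t(A)$, since they work with regions on at most $2n$ clocks.

\begin{lemma}\label{lem-bisim}
$B\sim A$.
\end{lemma}
\begin{proof}
Relate $(H,w+d)$ to a state $q$ of $A$ whenever there is an $s$ with $(s,w)\in H$ and $q\sim s+d$. The initial states are related. By (R2) and Lemma~\ref{lem-time}, $w+d+e$ satisfies the invariant of $H$ exactly when $s+d+e$ is a state. So related states allow the same delays and remain related after them.

Let $\beta_i$ be the box of $w+d$. By Lemma~\ref{lem-time} there is a state $u\sim q$ with $(u,w+d)\cong(s_H+d_i,w_H+d_i)$. The only edges enabled at $(H,w+d)$ are those with guard $\beta_i$. Hence its $a$-successors are exactly the states $(H',w')$ such that the monitor has a step $(u,w+d)\step{a}(u',w')\in H'$. Such a state is related to every $q'\sim u'$. Since $u\sim q$, actions are matched in both directions. \qed
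\end{proof}

\textbf{Proof of minimality:}
\begin{lemma}\label{lem-min}
If a $(k,m)$-automaton is bisimilar to $A$, then $k\ge\kappa(A)$ and $m\ge\mu(A)$.
\end{lemma}
\begin{proof}
Let a run $\rho$ of $A$ end in $s$. The other automaton has a run with the same delays and actions that ends in some $r\sim s$. By Lemma~\ref{lem-inv} and (E1), $\Ess(s)\subseteq\Phi(r)$. Thus $k\ge|\Ess(s)|$. Moreover, each $\varphi\in\Ess(s)$ is the phase of a clock of $r$ with value at most $m$. That value is the age of an event, so $\age_\rho(\varphi)\le m$. \qed
\end{proof}

If $A$ has no invariants, then $j=p$ in Stage 3, and $\beta_p$ has no upper bounds. If $A$ is deterministic, each location, box and action give at most one edge. We have proved the following.

\begin{theorem}\label{thm-main}
A TA $A$ is timed bisimilar to a $(k,m)$-automaton if and only if $k\ge\kappa(A)$ and $m\ge\mu(A)$. A bisimilar $(\kappa(A),\mu(A))$-automaton can be constructed in time $|A|^{O(1)}(2nM)^{O(n)}$. It has no invariants if $A$ has none, and it is deterministic if $A$ is.
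\end{theorem}

\begin{remark}\label{rem-colour}
A clock is active at a location if some path from there tests it before resetting it \cite{DY}. Shifting only inactive clocks preserves bisimilarity. So $\kappa(A)$ is at most the largest number of active clocks at a location. Stage 4 of \cite{GNA} presents an automaton with two active clocks at each location, obtains three clocks by colouring, and asserts that two are impossible. In fact two suffice. Colouring overlooks that copies of one location may use different clock names.
\end{remark}

\begin{remark}
Richer guards do not save clocks. Constraints $x-y\bowtie c$ can be removed by storing their truth values in the locations \cite{BPDG}, which preserves the clocks and bisimilarity.

For rational constants with common denominator $N$, multiply all constants by $N$. It suffices to see that this does not decrease $\kappa(A)$. Take a run ending in a state $s$ with $\kappa(A)$ essential phases. Choose an increasing bijection $\theta$ of $\mathbb R_{\ge0}$, with $\theta(t+1)=\theta(t)+1$, that maps the phases of all clocks of $s$ into $[0,1/N)$. Replacing each age $t$ by $\theta(t)$ preserves all comparisons of time differences with integers. We get a run to a state that is region equivalent to $s$. Its phases stay distinct after scaling, so the essential ones stay essential.
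\end{remark}

\section{Lower Bounds}\label{sec-lower}

\subsection{Size of the output}

\begin{theorem}\label{thm-size}
For all $h,M\ge1$ there is a TA with $n=3h$ clocks, largest constant $M$ and size polynomial in $n$ and $\log M$, such that every bisimilar TA with the least number of clocks has at least $(nM/6)^{n/3}$ locations.
\end{theorem}
\begin{proof}
The clocks are $x_1,\dots,x_h$ and $z_1,\dots,z_{2h}$. All edges have distinct actions. The initial location has an unguarded loop resetting $x_i$ for each $i\ge2$, and an unguarded edge to a second location. For all $i,j$, the second location has
\begin{itemize}
\item a loop with guard $x_i=1$ that resets $x_i$,
\item a loop with guard $x_i=1$ that resets $z_j$, and
\item a loop $c_j$ with guard $z_j=M$.
\end{itemize}
In every reachable state each $z_j$ has the phase of some $x_i$. Hence $\kappa\le h$.

Reset $x_i$ at time $(i-1)/h$ for $i\ge2$ and move to the second location. From then on reset each $x_i$ whenever it equals $1$, and stop at time $D=M+1-1/h$. At each of the $hM$ multiples of $1/h$ in $[1,D]$, some $x_i$ equals $1$, and just before resetting it we may reset any of the $z_j$. So $(z_1,\dots,z_{2h})$ can end with any value in $\{0,1/h,\dots,M-1/h\}^{2h}$. States with different such values are not bisimilar, because $c_j$ is enabled precisely after the delay $M-z_j$.

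A bisimilar automaton thus reaches $(hM)^{2h}$ distinct states by runs with the same timing. In these states each clock is a multiple of $1/h$ in $[0,D]$, which leaves $h(M+1)\le2hM$ values. With at most $h$ clocks, it needs at least $(hM)^{2h}/(2hM)^h=(nM/6)^{n/3}$ locations. \qed
\end{proof}

\subsection{The decision problem}

A \emph{countdown game} consists of a finite directed graph whose arcs are labelled by positive integers, a vertex $p_0$ and a natural number $c$, all numbers in binary. Play starts in position $(p_0,c)$. In position $(p,e)$, Player 1 wins if $e=0$. Otherwise she picks a label $d\le e$ of an arc leaving $p$, and loses if there is none. Player 2 picks an arc $(p,d,p')$, and play continues from $(p',e-d)$. Deciding the winner is EXPTIME-complete \cite{JLS}.

We encode the game in a TA $G$ with clocks $x,y$, using the defender's forcing technique of Jan\v{c}ar and Srba \cite{JS}. Each vertex $p$ gives locations $p^L$ and $p^R$. At $p^L$ there is a loop $\mathit{win}$ with guard $x=c\wedge y=0$. For each label $d$ on an arc leaving $p$, let $q_1,\dots,q_f$ be the targets of the arcs from $p$ with that label. Add locations $\langle p,d,*\rangle$ and $\langle p,d,i\rangle$ for $1\le i\le f$, and the following edges.
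\begin{itemize}
\item Edges $a$, with guard $y=d$ and resetting $y$, lead from $p^L$ to $\langle p,d,*\rangle$, and from both $p^L$ and $p^R$ to every $\langle p,d,i\rangle$.
\item Edges $b_j$, for $1\le j\le f$ and with guard $y=0$, lead from $\langle p,d,*\rangle$ to $q_j^L$. From $\langle p,d,i\rangle$ they lead to $q_j^L$ if $j\ne i$, and to $q_i^R$ if $j=i$.
\end{itemize}
For integers $e\le c$, let $L(p,e)$ and $R(p,e)$ be the states at $p^L$ and $p^R$ with $x=c-e$ and $y=0$.

\begin{lemma}\label{lem-game}
If Player 1 wins, then $L(p_0,c)\not\preceq R(p_0,c)$. If Player 2 wins, then $L(p_0,c)\sim R(p_0,c)$.
\end{lemma}
\begin{proof}
Suppose Player 1 wins from $(p,e)$. We show $L(p,e)\not\preceq R(p,e)$ by induction on $e$. If $e=0$, only the left state enables $\mathit{win}$. Otherwise let $d$ be her winning choice. The left state waits $d$ and moves to $\langle p,d,*\rangle$. The right state must answer with some $\langle p,d,i\rangle$. Then $b_i$ leads to $L(q_i,e-d)$ and $R(q_i,e-d)$, and induction applies.

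For the second assertion, call $(p,e)$ \emph{safe} if $e<0$ or Player 2 wins from it. If $(p,e)$ is safe, then $e\ne0$, and for every label $d$ at $p$ some $(q_i,e-d)$ is safe. Take the symmetric closure of the identity together with the following pairs, for all $t\ge0$:
\begin{itemize}
\item $L(p,e)+t$ and $R(p,e)+t$, for safe $(p,e)$;
\item the states at $\langle p,d,*\rangle$ and $\langle p,d,i\rangle$ with $x=c-e+d+t$ and $y=t$, for safe $(q_i,e-d)$.
\end{itemize}
This is a bisimulation. In a pair of the first kind, $\mathit{win}$ is disabled, and a move to $\langle p,d,*\rangle$ is answered by a safe $i$. In a pair of the second kind, $b_i$ leads to a pair of the first kind. All other actions are answered so as to reach identical states. \qed
\end{proof}

\begin{theorem}\label{thm-hard}
Given $A$ and $k$, it is decidable in EXPTIME whether $\kappa(A)\le k$. For fixed $n>k\ge0$ and inputs with $n$ clocks, the problem is EXPTIME-complete if $k\ge1$, PSPACE-complete if $k=0$ and $n\ge2$, and P-complete if $k=0$ and $n=1$.
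\end{theorem}
\begin{proof}
Membership in EXPTIME follows from Theorem~\ref{thm-main}. In the reductions, any surplus clocks are never tested.

\emph{The case $k\ge1$.} Take clocks $x_1,\dots,x_k,z$, and a copy of $G$ with $x=x_1$ and $y=z$. Add an initial location $o$. For each clock, $o$ has an unguarded loop that resets it, with an action of its own. For each $i$ it has a loop $c_i$ with guard $x_i=1$. Two edges with a common action $g$ reset all clocks. One has guard $z<1$ and leads to $p_0^L$. The other has guard $z\ge1$ and leads to $p_0^R$.

If Player 2 wins, Lemma~\ref{lem-game} shows that states at $o$ that agree on $x_1,\dots,x_k$ are bisimilar. So they have at most $k$ essential phases. In the reachable states of $G$ all clocks have the same phase, since $y$ is reset only at integer values. Hence $\kappa\le k$.

If Player 1 wins, take a reachable state at $o$ in which $x_1,\dots,x_k,z$ have distinct values in $(0,1)$. Shifting $x_i$ changes the delay after which $c_i$ is enabled. After shifting $z$, there is a delay following which $g$ leads only to $L(p_0,c)$ in the original state and only to $R(p_0,c)$ in the shifted one. So none of these $k+1$ shifts simulates the original state, and $\kappa\ge k+1$.

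\emph{Upper bounds for $k=0$.} Let $F$ be the clock-free automaton on the locations of $A$ with empty invariant, keeping those edges between them whose guards hold when all clocks exceed $M$. Write $[l]$ for the bisimilarity class of $l$ in $F$. We claim that $\kappa(A)=0$ if and only if every reachable state $(l,v)$ has $I(l)$ empty and satisfies
\begin{equation}\label{eq-zero}
\{(a,[l']):(l,v)\step{a}(l',v')\}=\{(a,[l']):l\step{a}l'\text{ in }F\}.
\end{equation}
If this holds, relating each reachable $(l,v)$ to the members of $[l]$ gives $A\sim F$.

Conversely, let $A$ be bisimilar to a clock-free automaton. Then $s\sim s+d$ for all reachable $s$ and all $d$. So reachable locations $l$ have empty invariants. Also, every reachable state at $l$ is bisimilar to the states at $l$ in which all clocks exceed $M$. Relating each reachable location $l$ of $F$ to this bisimilarity class gives a bisimulation between $F$ and $A$. Thus every reachable $(l,v)$ is bisimilar to $l$, and (\ref{eq-zero}) follows.

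A violation can be found by a search of the region graph, which needs polynomial space. With one clock, it suffices to search the polynomially many pairs of a location and an interval delimited by constants of $A$, as in \cite{LMS}.

\emph{Hardness for $k=0$.} Reachability of a location in a TA with two clocks is PSPACE-complete \cite{FJ}. Given an instance, move its invariants into the guards, relabel all edges by $a$, and add an unguarded $a$-loop at each location. From the target add a $b$-edge that resets a clock $x$ and leads to a new location, which has a loop with guard $x=0$. If the target is unreachable, the automaton is bisimilar to a single $a$-loop. Otherwise it reaches a state where the phase $0$ is essential.

For one clock $z$, let two $g$-edges with guards $z<1$ and $z\ge1$ lead from a new initial location to two finite transition systems. Then $\kappa=0$ if and only if these systems are bisimilar, which is a P-complete question \cite{BGS}. \qed
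\end{proof}

\section{Coarser Equivalences}\label{sec-other}

\subsection{Simulation equivalence}

Two states are \emph{simulation equivalent} if each simulates the other. We reduce this case to bisimilarity by deleting dominated successors, as Bustan and Grumberg \cite{BG} do for finite systems.

\begin{theorem}\label{thm-sim}
A TA that is simulation equivalent to $A$ and has the least number of clocks can be constructed in time $\mathsf t(A)$. For fixed $n>k\ge1$, deciding whether $k$ clocks suffice is EXPTIME-complete.
\end{theorem}
\begin{proof}
Call $s\step{a}s'$ \emph{maximal} if every $a$-successor $s''$ of $s$ with $s'\preceq s''$ satisfies $s''\preceq s'$. By (R4), this depends only on the edge and the region of $s$. So deleting all other action steps gives the behaviour of a TA $A^\circ$ with the same clocks. Its location records the region at the last event, and its guards are boxes, which identify the current region by (R2). It is computable in time $\mathsf t(A)$. Every step is dominated by a maximal one, so each state of $A^\circ$ is simulation equivalent to the corresponding state of $A$.

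Let $s$ and $r$ be simulation equivalent and let $s\step{a}s'$ be maximal. There are a maximal step $r\step{a}r'$ and a step $s\step{a}s''$ with $s'\preceq r'\preceq s''$. By maximality, $s'$ and $r'$ are simulation equivalent. Delays also preserve simulation equivalence. Hence, if $B$ is simulation equivalent to $A$, then $B^\circ\sim A^\circ$. The minimum is therefore $\kappa(A^\circ)$, and Theorem~\ref{thm-main} applied to $A^\circ$ attains it in time $\mathsf t(A)$.

For hardness use the reduction of Theorem~\ref{thm-hard}. If Player 2 wins, $k$ clocks suffice. If Player 1 wins, the $k+1$ shifts considered there are not simulation equivalent to the original state, so $\kappa(A^\circ)\ge k+1$. \qed
\end{proof}

\subsection{Silent actions}

Let $\tau$ be a silent action. Write $s\wstep{d}s'$ for a sequence of $\tau$-steps and delays of total duration $d$. For $a\ne\tau$, write $s\wstep{a}s'$ for an $a$-step preceded and followed by $\tau$-steps, and read $\wstep{\tau}$ as $\wstep{0}$. \emph{Weak timed bisimilarity} $\approx$ is the largest symmetric relation in which each step $\step{\alpha}$ is matched by a weak step $\wstep{\alpha}$. The automata we compare with $A$ may use both $\tau$ and invariants.

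Now $s\approx r$ need not imply $s+d\approx r+d$, and the argument of Section~\ref{sec-red} fails. We instead construct, for each $k$, one automaton $U_k$ that is equivalent to $A$ if any automaton with $k$ clocks is.

A weak delay of length $d\in(0,1)$ can be measured by an extra clock with bound $1$ that starts at $1-d$. Applying (R1) step by step gives the following, for valuations $w,w_1$ of clocks that are not reset.
\begin{description}
\item[(R5)] If $0<d,d_1<1$, $(s,w,1-d)\cong(s_1,w_1,1-d_1)$ and $s\wstep{d}s'$, then $s_1\wstep{d_1}s_1'$ for some $s'_1$ with $(s',w+d)\cong(s_1',w_1+d_1)$.
\end{description}
The existence of a weak step into a given region is thus a reachability question in a region graph. Longer delays are composed of short ones. By (R3) and (R5), the closure of a weak bisimulation under $\cong$ is again one. So (R4) holds for $\approx$, including the time bound; decidability of $\approx$ is due to \cite{Cer}.

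For the rest of this section, $\Ess(s)$ is the set of \emph{nonzero} phases $\varphi$ with $s\not\approx s[\varphi,\varepsilon]$ for small $\varepsilon$. Covering and $\asymp$ are defined using this set and $\approx$. Facts (E1) and (E2) and Lemmas~\ref{lem-inv}, \ref{lem-move}, \ref{lem-succ}(a) and~\ref{lem-type} hold with the same proofs. In Lemma~\ref{lem-inv} only the case $\varphi\ne0$ is needed. In Lemma~\ref{lem-succ}(a) the answering weak step takes no time, so still $\Phi(t)\subseteq\Phi(s)\cup\{0\}$. Lemma~\ref{lem-succ}(b) is replaced by the following.

\begin{lemma}\label{lem-weaksucc}
Let $s\step{d}s+d$ and $0<\varphi<1-d$. If $\varphi\notin\Ess(s)$, then $\varphi+d\notin\Ess(s+d)$.
\end{lemma}
\begin{proof}
Assume $\varphi+d\in\Phi(s+d)$, as otherwise (E1) applies. Take $\varepsilon$ small for $s$ with $\varphi+\varepsilon<1-d$, and put $u=s[\varphi,\varepsilon]+d$. Then $u\cong s+d$, so $u$ is a state. Since $s\approx s[\varphi,\varepsilon]$, there is a weak step $s\wstep{d}t$ with $t\approx u$. Every clock of $t$ has value at most $d$ or has its value in $s+d$. So $\varphi+d+\varepsilon\notin\Phi(t)$. This phase is therefore inessential at $u$, and (E2) gives the claim. \qed
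\end{proof}

\textbf{The candidate automaton:}
Let $Y$ consist of $k\le n$ clocks with bound $1$. A \emph{type} is the $\asymp$-class of a pair $(s,w)$ where $s$ is a state of $A$ and $w\in[0,1]^Y$ covers $s$. A type also contains pairs from other automata. It determines a region $Y(T)$ of valuations of $Y$, and it is \emph{open} if no clock equals $0$ or $1$ there. By Lemma~\ref{lem-type}, for $w\in Y(T)$ the states $s$ with $(s,w)\in T$ form one $\approx$-class. For types $T,T'$ and $X\subseteq Y$, write
\begin{itemize}
\item $T\step{a,X}T'$ if $s\wstep{a}s'$ for some $(s,w)\in T$ and $(s',w[X:=0])\in T'$;
\item $T\leadsto T'$ if $s\wstep{d}s'$ for some $d\in(0,1)$, $(s,w)\in T$ and $(s',w+d)\in T'$.
\end{itemize}
Weakly bisimilar states match each other's weak steps, so the witnesses can always be taken in $A$.

\begin{lemma}\label{lem-sound}
Let $(s_1,w_1)\in T$. If $T\step{a,X}T'$, then $s_1\wstep{a}s_1'$ with $(s_1',w_1[X:=0])\in T'$. If $T\leadsto T'$, $0<d_1<1$ and $w_1+d_1\in Y(T')$, then $s_1\wstep{d_1}s_1'$ with $(s_1',w_1+d_1)\in T'$.
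\end{lemma}
\begin{proof}
The first assertion follows from (R1) and the definition of $\asymp$. For the second, take witnesses $s,w,d$. No clock of $w$ exceeds $1-d$, and one equals $1-d$ exactly when some clock equals $1$ in $Y(T')$. The same holds for $w_1$ and $d_1$. Hence $(w,1-d)\cong(w_1,1-d_1)$. By (R3) choose $s_2$ with $(s,w,1-d)\cong(s_2,w_1,1-d_1)$. By (R5), $s_2$ has the required weak step. Since $(s_2,w_1)\in T$, we have $s_2\approx s_1$. \qed
\end{proof}

A \emph{plan} is a sequence of types $(T_0,\dots,T_j)$ such that
\begin{itemize}
\item for $i<j$, the region $Y(T_{i+1})$ is the immediate time successor of $Y(T_i)$, and $T_i\leadsto T_{i+1}$;
\item $T_i\leadsto T_i$ whenever $T_i$ is open.
\end{itemize}
All these regions lie in $[0,1]^Y$, so $j\le2$.

The locations of $U_k$ are the plans. The invariant of $(T_0,\dots,T_j)$ consists of the upper bounds in the box of $Y(T_j)$. Whenever $T_i\step{a,X}T'$, this plan has an $a$-edge to every plan that starts with $T'$. The edge resets $X$, and its guard is the box of $Y(T_i)$. The initial location consists of the type of $(s_0,\mathbf 0)$ alone. If this is not a plan, $U_k$ is undefined. The types and both relations are computed from region graphs on $O(n)$ clocks, so $U_k$ is built in time $\mathsf t(A)$.

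A state $((T_0,\dots,T_j),w)$ of $U_k$ \emph{represents} a state $r$ if $(r,w)\in T_i$ for some $i$.

\begin{lemma}\label{lem-univ}
If $B\approx A$ and $B$ has at most $k$ clocks, then $U_k$ is defined and $U_k\approx B$.
\end{lemma}
\begin{proof}
We show that representation of states of $B$ is a weak bisimulation. Let $u$, with valuation $w$, represent $r$. By Lemma~\ref{lem-sound}, $r$ matches every step of $u$. Here a delay is first cut into pieces shorter than $1$, each of which stays in an open region or passes to the next region. It remains to match the steps of $r$.

\emph{Normal valuations.} Call $w$ \emph{normal} for $r$ if each essential phase is the value of exactly one clock and all other clocks are $0$. Then the type $T$ of $(r,w)$ is a plan on its own. Indeed, if $|\Ess(r)|<k$, then $T$ is not open. If $|\Ess(r)|=k$, every clock of $B$ is bounded and has nonzero phase. Then $(r+e,w+e)\cong(r,w)$ for sufficiently small $e$, so $T\leadsto T$. In particular $U_k$ is defined, and its initial state represents that of $B$.

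Any covering valuation can be made normal by resets. As $r\wstep{\tau}r$, the state $u$ can do this by a $\tau$-edge, and can enter any plan that starts with the resulting type.

\emph{Actions.} Let $r\step{a}r'$, where $a$ may be $\tau$. By Lemma~\ref{lem-succ}(a), $w$ covers $r'$. So $u$ has an $a$-edge that makes $w$ normal for $r'$ and leads to a state representing $r'$.

\emph{Delays.} By cutting the delay into pieces, it suffices to treat $r\step{d}r+d$ with $0<d<1$ and $\Phi(r)\cap(1-d,1)=\emptyset$. We may assume that $w$ is normal, so $w+d\in[0,1]^Y$.

For $0<e\le d$, the valuation $w+e$ covers $r+e$. To see this, write an essential phase of $r+e$ as $\varphi+e$ with $\varphi\in\Phi(r)$ and $\varphi<1-e$. If $\varphi>0$, then $\varphi\in\Ess(r)$ by Lemma~\ref{lem-weaksucc}. If $\varphi=0$, then a clock of $B$ has phase $0$, so $|\Ess(r)|<k$ and $w$ has a clock equal to $0$.

Let $T,T',T''$ be the types of $(r+e,w+e)$ for $e=0,d/2,d$. Then $T\leadsto T'\leadsto T''$. At $e=d/2$ no bounded clock has phase $0$, so $T'$ is open and $T'\leadsto T'$. If $T$ is open, then $|\Ess(r)|=k$ and $0\notin\Phi(r)$, so $T=T'$. Otherwise $Y(T')$ is the immediate successor of $Y(T)$. There are three cases.
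\begin{enumerate}
\item If $1-d\notin\Phi(r)$, then $T''=T'$. Deleting repetitions from $(T,T',T'')$ gives a plan. The state $u$ enters it and waits $d$.
\item If $1-d\in\Ess(r)$, then a clock of $w+d$ equals $1$, so $Y(T'')$ is the immediate successor of $Y(T')$. We again obtain a plan and proceed in the same way.
\item Otherwise $1-d$ is an inessential phase in $\Phi(r)$. Lowering it slightly gives, by Lemma~\ref{lem-move}, a state $\tilde r\approx r$ with $\Phi(\tilde r)\subseteq[0,1-d)$. There is a weak step $\tilde r\wstep{d}r''$ with $r''\approx r+d$. During this step no bounded clock advances to an integer, since old phases are below $1-d$ and reset clocks stay at most $d<1$. So it consists of $\tau$-steps and delays of case 1. As $u$ represents $\tilde r$, it matches these in turn. It ends in a state that represents $r''$, and hence $r+d$. \qed
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm-weak}
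Given a TA $A$ with silent actions, a weakly timed bisimilar TA with the least number of clocks, and with constants at most $1$, can be constructed in time $\mathsf t(A)$. For fixed $n>k\ge1$, deciding whether $k$ clocks suffice is EXPTIME-complete.
\end{theorem}
\begin{proof}
For $k=0,\dots,n$, build $U_k$ and, if it is defined, test whether $U_k\approx A$. Each test takes time $\mathsf t(A)$ by (R4), since $U_k$ has size $\mathsf t(A)$, at most $n$ clocks and constants at most $1$. By Lemma~\ref{lem-univ}, the test succeeds exactly when $k$ clocks suffice. Output the first $U_k$ that passes.

For hardness use the reduction of Theorem~\ref{thm-hard}. Its automaton has no $\tau$, so $\approx$ and $\sim$ agree on its states. If Player 2 wins, $k$ clocks suffice. If Player 1 wins, a reachable state has $k+1$ nonzero essential phases. By Lemma~\ref{lem-inv} and (E1), every weakly bisimilar automaton then has at least $k+1$ clocks. \qed
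\end{proof}

\section{Conclusion}\label{sec-conc}

The least number of clocks needed up to timed bisimilarity is the largest number of essential phases at a reachable state. It can be attained together with the least possible constants, in time that matches the worst-case size of the output up to the constant in the exponent. For a fixed number of input clocks, the construction is polynomial in $|A|$ and $M$.

We have not minimized the number of locations among the automata with fewest clocks. With silent actions, our construction uses invariants even if the input has none. We leave open the variant of that problem in which the output may not use them.

\end{document}
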